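\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Multiplicity with and without a priori estimates]{Multiplicity of solutions, with and without a priori estimates, for elliptic problems with a singular gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasilinear elliptic equations, Singular gradient terms, Multiplicity of solutions, A priori estimates, Adjoint method}

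\begin{document}
\maketitle
\hrule
\begin{abstract}
We study positive solutions of the Dirichlet problem for
\[-\Delta u=\lambda u+\mu(x)\frac{|\nabla u|^q}{u^\alpha}+f(x)\]
in a bounded domain of $\re^N$, where $1<q\le 2$, $0\le\alpha<q-1$ and $\mu,f\gneqq0$, assuming solvability for $\lambda=0$. If $\mu$ is bounded away from zero, there is $\lambda^*>0$ such that the problem has at least two solutions for $0<\lambda<\lambda^*$, exactly one for $\lambda=\lambda^*$ and none for $\lambda>\lambda^*$. No relation between $N$, $q$ and $\alpha$ is needed, which solves a problem posed by L\'opez-Mart\'inez. The underlying a priori estimate holds for every bounded $\mu\gneqq0$ if and only if $(N-1)(q-1-\alpha)<q$. Even when it fails, two solutions exist for all small $\lambda>0$, provided $\mu$ is bounded away from zero in some ball.
\end{abstract}
\hrule

\section{Introduction}

This article concerns the number of solutions, for $\lambda>0$, of
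\begin{equation}\label{P}\tag{$P_\lambda$}
\begin{cases}
\displaystyle-\Delta u=\lambda u+\mu(x)\frac{|\nabla u|^q}{u^\alpha}+f(x)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
By a solution we mean an a.e. positive $u\in H_0^1(\Omega)\cap L^\infty(\Omega)$ for which the gradient term is locally integrable and the equation holds in the sense of distributions. A number $\lambda$ is a bifurcation point from infinity if there are $\lambda_n\to\lambda$ and solutions $u_n$ of $(P_{\lambda_n})$ with $\|u_n\|_\infty\to\infty$.

\smallskip
The case $q=2$, $\alpha=0$ has been studied extensively, often with $\lambda u$ replaced by $\lambda c(x)u$. Two solutions for small $\lambda>0$ were found in \cite{JS} for constant $\mu$, and in \cite{ACJT1} for $\mu\ge\mu_0>0$. The whole range of $\lambda$ was described in \cite{CJ}, and fully nonlinear operators were treated in \cite{NS}. For nonconstant $\mu$, the second solution comes from an a priori estimate for $\lambda\ge\lambda_0>0$. Souplet \cite{So} obtained this estimate for coefficients $\mu\ge0$ that are bounded away from zero only in a ball, when $N\le2$, and also when $N=3$ under additional conditions such as $\mu$ having compact support. He asked whether such conditions are merely technical, and Sirakov \cite{Si} conjectured that these results cannot be improved.

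\smallskip
For $q<2$ the closest result is due to L\'opez-Mart\'inez \cite[Theorem 1.1]{LM}. He assumes that $\mu\ge\mu_0>0$, that $0\le\alpha<q-1$, that $(P_0)$ is solvable, and that
\begin{equation}\label{old}
\frac{q-1-\alpha}{q-2\alpha}\le\frac{q-\alpha}{N-q+1}\ \text{ if }q>\frac N{N-1},\qquad
\alpha\le\frac{q(N+4)-2(N+1)}{N+2}\ \text{ if }q\ge1+\frac2N.
\end{equation}
He proves that there are two solutions for small $\lambda>0$ and that zero is the only bifurcation point from infinity. For $\alpha=0$ and large $N$, condition \eqref{old} forces $q$ to be close to $1$, and multiplicity for all $q$ and $N$ is stated in \cite{LM} as an open problem. The bound $\alpha<q-1$ is natural: for $q-1\le\alpha\le1$ one has uniqueness under suitable conditions on the data \cite{CLLM,LM}.

\smallskip
Our standing hypotheses are
\begin{equation}\label{H}\tag{H}
\left\{\begin{array}{l}
\Omega\subset\re^N,\ N\ge3,\text{ is a bounded domain of class }\mathcal C^2,\\
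0\lneqq\mu\in L^\infty(\Omega),\qquad 0\lneqq f\in L^p(\Omega)\text{ for some }p>\frac N2,\\
q\in(1,2],\qquad\alpha\in[0,q-1).
\end{array}\right.
\end{equation}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. Case (a) of the first theorem removes \eqref{old} and covers all $\lambda>0$. Cases (b) and (c) require no lower bound on $\mu$.

\begin{theorem}\label{T1}
Assume \eqref{H}, that $(P_0)$ has a solution, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\mu\ge\mu_0$ in $\Omega$ for some constant $\mu_0>0$;
\item[(b)] $(N-1)(q-1-\alpha)<q$;
\item[(c)] $\mu$ has compact support in $\Omega$ and $(N-2)(q-1-\alpha)<q$.
\end{enumerate}
Then there is $\lambda^*\in(0,\lambda_1)$ such that \eqref{P} has at least two solutions for $0<\lambda<\lambda^*$, exactly one for $\lambda=\lambda^*$, and none for $\lambda>\lambda^*$. The only bifurcation point from infinity is $\lambda=0$.
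\end{theorem}

Solvability of $(P_0)$ is necessary, and it is automatic if $\alpha>0$ (Remark \ref{rem}). The inequalities in (b) and (c) are optimal for the statement about bifurcation.

\begin{theorem}\label{T2}
Let $\Omega,q,\alpha$ be as in \eqref{H}, with $(N-1)(q-1-\alpha)\ge q$. Let $0\lneqq f\in L^\infty(\Omega)$ and $0<\lambda'<\lambda''<\lambda_1$. Then there is $\mu$, the characteristic function of a union of disjoint balls, such that $(P_0)$ is solvable and, for every $\lambda\in[\lambda',\lambda'']$, problem \eqref{P} has a sequence of solutions which is unbounded in $L^\infty(\Omega)$. If $(N-2)(q-1-\alpha)\ge q$, then $\mu$ can be taken with compact support in $\Omega$.
\end{theorem}

For $q=2$ and $\alpha=0$, the a priori estimate can therefore fail for every $N\ge3$, and for every $N\ge4$ with compactly supported $\mu$. So the two results of \cite{So} quoted above are optimal with respect to the dimension, as conjectured in \cite{Si}. Multiplicity, however, survives the loss of the estimate.

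\begin{theorem}\label{T3}
Assume \eqref{H}, that $(P_0)$ has a solution $u_0$, and that $\mu\ge\mu_0>0$ in some ball. Then there are $\bar\lambda,C>0$ such that, for every $\lambda\in(0,\bar\lambda]$, problem \eqref{P} has two different solutions $u_\lambda$, $\hat u_\lambda$, with $u_\lambda\to u_0$ uniformly as $\lambda\to0$ and
\[C^{-1}\lambda^{-\frac{q-1}{q-1-\alpha}}\le\|\hat u_\lambda\|_\infty\le C\lambda^{-\frac{q-1}{q-1-\alpha}}.\]
\end{theorem}

This applies to every continuous $\mu\gneqq0$ in every dimension. To our knowledge it is new even for $q=2$, $\alpha=0$. Two questions are left open when (a), (b) and (c) all fail: whether multiplicity holds in the whole interior of the interval of positive $\lambda$ for which \eqref{P} is solvable, and whether the ball in Theorem \ref{T3} can be dispensed with.

\smallskip
The estimate behind Theorem \ref{T1} does not use the Lebesgue space bootstrap of \cite{LM}. A solution with a large maximum $M$ stays comparable to $M$ on a ball of radius about $M^{-(q-1-\alpha)/q}$. Where $\mu\ge\mu_0$, a test function argument as in \cite{AP,LM} shows that it is almost flat at all larger scales, and this is incompatible with $\lambda\ge\lambda_0$. The separate use of the subsolution and supersolution properties is in the spirit of \cite{Si}, and the degree arguments follow the scheme of \cite{ACJT1,CJ}.

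For Theorem \ref{T3} we show that, along blow-up sequences with $\lambda\to0$, the quantity $\lambda M^{(q-1-\alpha)/(q-1)}$ can be held at only countably many values. Any other value gives a sphere on which the degree can be computed. The proof uses the adjoint method of Evans \cite{Ev}, in the way it is used to construct Mather measures in \cite{MT}.

\smallskip
Section \ref{s2} contains comparison and degree lemmas. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively. Regularity and compactness are treated in the Appendix.

\subsection*{Notation}
\begin{itemize}
\item $H(u)=\mu|\nabla u|^qu^{-\alpha}$, and $\mu_1$ is an upper bound for $\mu$. With $q'=q/(q-1)$, we set
\[\beta=q-1-\alpha,\qquad\gamma=\frac\beta{q-1}\in(0,1],\qquad\kappa=\frac q\beta=\frac{q'}\gamma\ge2.\]
\item We may assume $p<N$. The set $X$ consists of the functions in $C(\overline\Omega)\cap W^{2,p}_\loc(\Omega)$ which are positive in $\Omega$. Their gradients lie in $L^{2p}_\loc(\Omega)$, and $2p>N$.
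\item $C_0$ is the space of continuous functions on $\overline\Omega$ vanishing on $\partial\Omega$, and $\cB_R$ is its open ball of radius $R$ centered at $0$. The Green operator $G=(-\Delta)^{-1}$ is bounded from $L^p(\Omega)$ to $C_0$.
\item $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and $\langle h\rangle_B$ is the mean of $h$ over $B$.
\item For $0\le g\in L^\infty(\Omega)$, $(P_{\lambda,g})$ denotes \eqref{P} with $f$ replaced by $f+g$.
\end{itemize}

\section{Comparison principles and degree}\label{s2}

Hypothesis \eqref{H} is in force from now on. By Lemma \ref{compact}, all solutions belong to $X\cap C_0$. The first lemma is a strong form of the comparison principle in \cite[Theorem 2.1]{LM}.

\begin{lemma}\label{comp}
Let $O\subset\Omega$ be open and connected, let $\sigma\ge0$, and let $u,w\in X$ satisfy
\[-\Delta u+\sigma u-H(u)\le-\Delta w+\sigma w-H(w)\ \text{ a.e. in }O,\qquad u\le w\ \text{ on }\partial O.\]
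Then either $u<w$ in $O$ or $u\equiv w$ in $O$.
\end{lemma}

\begin{proof}
Put $z=u-w$. We have
\[H(u)-H(w)=\mu u^{-\alpha}(|\nabla u|^q-|\nabla w|^q)+\mu|\nabla w|^q(u^{-\alpha}-w^{-\alpha})=b\cdot\nabla z-cz,\]
with $|b|\in L^{2p}_\loc(\Omega)$ and $0\le c\in L^p_\loc(\Omega)$. Hence $-\Delta z-b\cdot\nabla z+(c+\sigma)z\le0$ in $O$. Since $2p>N$, the strong maximum principle holds for this operator \cite{Tr}. So $z$ cannot attain a nonnegative maximum in $O$ unless it is constant.
\end{proof}

Let $T(g)$ be the solution of $(P_{-1,g})$. By Proposition \ref{operator}, $T$ is well defined and completely continuous. For $\lambda\ge-1$, the solutions of $(P_{\lambda,g})$ are the fixed points in $C_0$ of $w\mapsto T((\lambda+1)w^++g)$. We write $d(\lambda,g,\cO)$ for the corresponding Leray--Schauder degree in a bounded open set $\cO\subset C_0$.

Set $\cF_\lambda(w)=-\Delta w-\lambda w-H(w)-f$ for $w\in X$. Observe that
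\begin{equation}\label{convex}
|\xi|^qs^{-\alpha}=\Pi(s,\xi)^{q-\alpha},\qquad\Pi(s,\xi)=s\,|\xi/s|^{\frac q{q-\alpha}}.
\end{equation}
The function $\Pi$ is convex on $(0,\infty)\times\re^N$, and $q-\alpha>1$. Thus $\cF_\lambda$ is concave. We call $w\in X$ a \emph{strict supersolution} of \eqref{P} if $\min_{\overline\Omega}w>0$ and $\operatorname{ess\,inf}_\Omega\cF_\lambda(w)>0$, and we then put
\[\cO_w=\{u\in C_0:-1<u<w\text{ in }\overline\Omega\}.\]

\begin{lemma}\label{strict}
Let $\lambda\ge0$.
\begin{enumerate}
\item If $w$ is a strict supersolution of \eqref{P}, then no solution lies on $\partial\cO_w$, and $d(\lambda,0,\cO_w)=1$.
\item If $\cF_\lambda(w_0)\gneqq0$ for some $w_0\in X$, then \eqref{P} has a strict supersolution.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\le w$ solve $(P_t)$ with $t\in[-1,\lambda]$. Then
\[-\Delta u+u-H(u)=(t+1)u+f<-\Delta w+w-H(w),\]
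so $u\in\cO_w$ by Lemma \ref{comp}. For $t=-1$ the fixed point map is the constant $T(0)$, and the same inequality shows that $T(0)\in\cO_w$. Homotopy invariance gives the claim.

(2) Let $w_1=T((\lambda+1)w_0)$. Then $\cF_\lambda(w_1)=(\lambda+1)(w_0-w_1)$, so $w_1\not\equiv w_0$. Lemma \ref{comp} gives $w_1<w_0$ in $\Omega$. Hence $\cF_\lambda(w_1)$ is continuous and positive in $\Omega$. The function $w_2=1+T(\lambda+2)$ satisfies
\[\cF_\lambda(w_2)\ge2-(\lambda+1)T(\lambda+2).\]
The right hand side is bounded, and it exceeds $1$ near $\partial\Omega$. By concavity, $(1-\theta)w_1+\theta w_2$ is a strict supersolution for small $\theta>0$.
\end{proof}

\begin{lemma}\label{zero}
Let $u_0$ solve $(P_0)$ and put $R_0=\|u_0\|_\infty+1$. Every solution of \eqref{P} with $\lambda\le0$ satisfies $u\le u_0$. Every bounded sequence of solutions with $\lambda\to0$ converges uniformly to $u_0$. Moreover, $d(\lambda,0,\cB_{R_0})=1$ for all small $\lambda\ge0$.
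\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{comp}. It shows that $u_0$ is unique, so the second follows from Lemma \ref{compact}. Consequently, for some $\lambda_2>0$, no solution with $\lambda\in[-1,\lambda_2]$ lies on $\partial\cB_{R_0}$. The degree equals $1$ at $\lambda=-1$.
\end{proof}

Finally, testing with the first eigenfunction shows that \eqref{P} has no solution for $\lambda\ge\lambda_1$.

\section{Multiplicity in the whole range of $\lambda$}\label{s3}

\subsection{A priori estimates}

Given $u$ and a number $M\ge\|u\|_\infty$, we write
\[v=u/M,\qquad\tau=M^{-1/\kappa}.\]
Then $H(u)/M=M^\beta H(v)$, $M^\beta=\tau^{-q}$ and $M^{-\gamma}=\tau^{q'}$. The functions $u$ and $f$ are extended by zero outside $\Omega$.

Suppose that $u\in X\cap C_0$ satisfies $-\Delta u\le H(u)+f+tM$ with $t\ge0$. For every $a>0$ we have $|\xi|^q\le a^{q-2}|\xi|^2+a^q$. Put $\Lambda=2\mu_1M^\beta a^{q-2}$. In the set $\{v>\frac12\}\subset\subset\Omega$,
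\[-\Delta v\le\Lambda|\nabla v|^2+2\mu_1M^\beta a^q+t+f/M.\]
By Kato's inequality, the function $\phi=(e^{\Lambda(v-1)}-e^{-\Lambda/2})^+$ satisfies
\begin{equation}\label{exp}
0\le\phi\le\chi_{\{v>1/2\}},\qquad-\Delta\phi\le\Lambda\left(2\mu_1M^\beta a^q+t+f/M\right)\ \text{ in }\re^N.
\end{equation}

\begin{lemma}\label{plateau}
There are $M_0\ge1$ and $c_1>0$, depending only on $\Omega,q,\alpha,p,f,\mu_1$, with the following property. Let $u$ solve $(P_{0,g})$, with $M=\|u\|_\infty=u(x_0)\ge M_0$ and $g\le(\lambda_1+1)M$. Then, for $\varrho=c_1\tau$,
\[\delta(x_0)\ge4\varrho\qquad\text{and}\qquad v\ge2^{-N-2}\ \text{ in }B_\varrho(x_0).\]
\end{lemma}

\begin{proof}
We use the mean value inequality
\begin{equation}\label{mean}
\phi(x_0)\le\langle\phi\rangle_{B_r(x_0)}+Cr^{2-N/p}\|F\|_{L^p(B_r(x_0))},
\end{equation}
valid for continuous $\phi$ with $-\Delta\phi\le F$ in $B_r(x_0)$. Apply it to \eqref{exp} with $a=\tau$, so that $\Lambda=2\mu_1\tau^{-2}$ and $M^\beta a^q=1$. Since $M^{-1}=\tau^\kappa$,
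\[1-e^{-\Lambda/2}\le\frac{|\{v>\frac12\}\cap B_r(x_0)|}{|B_r|}+C\Big(\frac r\tau\Big)^2+C\Big(\frac r\tau\Big)^{2-N/p}\tau^{\kappa-N/p}.\]
Here $\tau^{\kappa-N/p}\le1$, because $\kappa\ge2>N/p$.

As $\Omega$ is of class $\mathcal C^2$, there is $\theta\in(0,\frac12)$ such that
\begin{equation}\label{density}
|B_r(x)\setminus\Omega|\ge\theta|B_r|\qquad\text{whenever }\delta(x)\le r/2\text{ and }r\le1.
\end{equation}
For $M_0$ large and $c_1$ small, the set $\{v>\frac12\}$ fills more than the fraction $1-\theta$ of $B_r(x_0)$ for every $r\le8\varrho$. The choice $r=8\varrho$ gives $\delta(x_0)>4\varrho$. The choice $r=\varrho$ gives $\langle v\rangle_{B_\varrho(x_0)}\ge\frac14$. Since $v$ is superharmonic, $v(x)\ge\langle v\rangle_{B_{2\varrho}(x)}\ge2^{-N-2}$ for $x\in B_\varrho(x_0)$.
\end{proof}

\begin{lemma}\label{flat}
Let $u\le M$ solve $(P_{0,g})$, and let $\mu\ge\mu_0>0$ in $B_{2r}(y)\subset\Omega$. Then
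\[\big\langle g/M+\tau^{-q}|\nabla v|^q\big\rangle_{B_r(y)}\le C^\circ(\tau/r)^{q'},\qquad C^\circ=C^\circ(N,q,\mu_0).\]
\end{lemma}

\begin{proof}
Since $v\le1$, we have $-\Delta v\ge\mu_0\tau^{-q}|\nabla v|^q+g/M$ in $B_{2r}(y)$. Test this with $\psi^{q'}$, where $0\le\psi\in C_c^1(B_{2r}(y))$, $\psi=1$ in $B_r(y)$ and $|\nabla\psi|\le2/r$. The claim follows from Young's inequality,
\[q'\psi^{q'-1}|\nabla v||\nabla\psi|\le\frac{\mu_0}2\tau^{-q}|\nabla v|^q\psi^{q'}+C\tau^{q'}|\nabla\psi|^{q'}.\qedhere\]
\end{proof}

\begin{proposition}\label{local}
Let $\lambda_0>0$, and let $\mu\ge\mu_0>0$ in a ball $D\subset\Omega$ of radius $R\le1$. Let $u$ solve $(P_{0,g})$, where $M=\|u\|_\infty$ and $\lambda_0u\le g\le(\lambda_1+1)M$. If the maximum of $u$ is attained in $\overline D$, then
\[M\le C_*R^{-\kappa},\]
with $C_*$ depending only on $\Omega,q,\alpha,p,f,\mu_0,\mu_1,\lambda_0$.
\end{proposition}

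\begin{proof}
Let $x_0\in\overline D$ be a maximum point. We may assume that $M\ge M_0$ and $\varrho/3\le R/4$, since otherwise there is nothing to prove. Let $e$ be a unit vector pointing from $x_0$ to the center of $D$ (any unit vector if $x_0$ is the center). For $r\le R/4$ we have $B_{2r}(x_0+2re)\subset D$. Define
\[A(r)=\langle v\rangle_{B_r(x_0+2re)}=\frac1{|B_1|}\int_{B_1}v\big(x_0+r(2e+z)\big)\,dz,\qquad\varrho/3\le r\le R/4.\]
Lemma \ref{plateau} gives $A(\varrho/3)\ge2^{-N-2}$. Lemma \ref{flat} gives $\lambda_0A(R/4)\le C(\tau/R)^{q'}$ and
\[|A'(r)|\le3\langle|\nabla v|\rangle_{B_r(x_0+2re)}\le C\tau(\tau/r)^{q'/q}\le C\tau.\]
Therefore $2^{-N-2}\le C\tau R+C(\tau/R)^{q'}$. As $R\le1$, this bounds $\tau/R$ from below.
\end{proof}

\begin{proposition}\label{apriori}
Assume (a), (b) or (c) of Theorem \ref{T1}. For every $\lambda_0>0$, the solutions of \eqref{P} with $\lambda\ge\lambda_0$ form a bounded subset of $L^\infty(\Omega)$.
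\end{proposition}

\begin{proof}
Such a solution solves $(P_{0,g})$ with $g=\lambda u$ and $\lambda<\lambda_1$. Every point of $\Omega$ lies in a ball of fixed radius contained in $\Omega$, so case (a) follows from Proposition \ref{local}. We turn to (b) and (c), and fix a ball $\omega\subset\subset\Omega$.

\smallskip\noindent{\bf Step 1: $\int_\omega u\le C$.}
Suppose that $a_n=\int_\omega u_n\to\infty$ for some solutions $u_n$, and put $y_n=u_n/a_n$. These functions are positive and superharmonic. Hence $y_n$ and $\Delta y_n$ are bounded in $L^1_\loc(\Omega)$. Along a subsequence, $y_n\to y$ in $W^{1,1}_\loc(\Omega)$, and both $y_n$ and $\nabla y_n$ converge a.e. The limit satisfies $\int_\omega y=1$ and $-\Delta y\ge\lambda_0y$, so $y>0$ a.e. Since $a_n^\beta H(y_n)\le-\Delta y_n$, Fatou's lemma shows that $\nabla y=0$ a.e. in $\{\mu>0\}$.

We now use a theorem of Ambrosio, Ponce and Rodiac \cite{APR}: if $y\in L^1_\loc$ and $\Delta y$ is a locally finite measure, then the absolutely continuous part of $\Delta y$ vanishes a.e. in $\{\nabla y=0\}$. As $\{\mu>0\}$ has positive measure, this contradicts $-\Delta y\ge\lambda_0y>0$.

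\smallskip\noindent{\bf Step 2: the $L^\infty$ estimate.}
Let $M=u(x_0)=\|u\|_\infty\ge M_0$. The function $z=G[\varrho^{-2}\chi_{B_\varrho(x_0)}]$ is bounded by a dimensional constant and is harmonic outside $\overline{B_\varrho(x_0)}$. Lemma \ref{plateau} and the maximum principle give $u\ge cMz$ in $\Omega$. By Hopf's lemma $G[\chi_\omega]\ge c\delta$, so
\begin{equation}\label{mass}
C\ge\int_\omega u\ge cM\varrho^{-2}\int_{B_\varrho(x_0)}G[\chi_\omega]\ge cM\varrho^{N-2}\delta(x_0).
\end{equation}
Since $\delta(x_0)\ge4\varrho$, we obtain $M^{1-(N-1)/\kappa}\le C$. This proves case (b), which reads $N-1<\kappa$.

In case (c), fix a small $r$ with $2r<\operatorname{dist}(\operatorname{supp}\mu,\partial\Omega)$, and suppose that $\delta(x_0)\le r/2$. By Kato's inequality, the zero extension of $v$ satisfies $-\Delta v\le\lambda_1+f$ in $B_r(x_0)$. Then \eqref{mean} and \eqref{density} give $1\le1-\theta+Cr^{2-N/p}$, which is false for $r$ small. Hence $\delta(x_0)>r/2$, and \eqref{mass} yields $M^{1-(N-2)/\kappa}\le C$, where $N-2<\kappa$.
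\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\lambda^*$ be the supremum of the $\lambda$ for which \eqref{P} is solvable. It is positive by Lemma \ref{zero}. By Proposition \ref{apriori} and Lemma \ref{compact}, $(P_{\lambda^*})$ has a solution $u^*$. In particular $\lambda^*<\lambda_1$.

Let $0<\lambda<\lambda^*$. Proposition \ref{apriori} and a homotopy from $\lambda$ to $\lambda_1$ give $d(\lambda,0,\cB_R)=0$ for all large $R$. Since $\cF_\lambda(u^*)>0$, Lemma \ref{strict} provides a strict supersolution $w$ with $d(\lambda,0,\cO_w)=1$. So there is one solution in $\cO_w$ and another one outside $\overline{\cO_w}$.

Let $u_1,u_2$ solve $(P_{\lambda^*})$ and put $w_0=\frac12(u_1+u_2)$. By concavity, $\cF_{\lambda^*}(w_0)\ge0$. If this function did not vanish a.e., there would be a strict supersolution for $\lambda^*$. It would remain strict for slightly larger $\lambda$, and Lemma \ref{strict} would contradict the definition of $\lambda^*$. Hence $2H(w_0)=H(u_1)+H(u_2)$. By \eqref{convex} and the strict convexity of $t\mapsto t^{q-\alpha}$, this forces $H(u_1)=H(u_2)$ a.e. Then $-\Delta(u_1-u_2)=\lambda^*(u_1-u_2)$, and $u_1=u_2$ because $\lambda^*<\lambda_1$.

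Lemma \ref{zero} and Proposition \ref{apriori} exclude bifurcation from infinity at any $\lambda\ne0$. For small $\lambda>0$ the degree is $1$ in $\cB_{R_0}$ and $0$ in large balls, so there is a solution outside $\cB_{R_0}$. By Lemma \ref{zero}, its norm tends to infinity as $\lambda\to0$.
\end{proof}

\section{Failure of the a priori estimates}\label{s4}

We construct $\mu$ from very small balls that are far apart compared with their radii. A solution can have a high peak on any one of them while remaining moderate on the others.

\begin{proof}[Proof of Theorem \ref{T2}]
The hypothesis reads $\kappa\le N-1$.

\smallskip\noindent{\bf Step 1: the coefficient.}
Fix pairwise disjoint balls $B_{2d_j}(z_j)$, $j\ge1$, with $(\lambda_1+1)d_j^2\le1$. Radii $r_j\le\min\{2^{-j},d_j/3\}$ will be chosen below.
\begin{itemize}
\item If $\kappa\le N-2$, take all these balls inside one compact subset of $\Omega$, and put $x_j=z_j$.
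\item Otherwise take $z_j\in\partial\Omega$ and put $x_j=z_j+2r_j\nu(z_j)$, where $\nu$ is the inner unit normal.
\end{itemize}
In both cases we require $B_{2r_j}(x_j)\subset\Omega$. Let $D_j=B_{r_j}(x_j)$ and $\mu=\sum_j\chi_{D_j}$. Then
\begin{equation}\label{sites}
\operatorname{dist}(D_j,D_k)\ge d_j\quad(j\ne k),\qquad r_j^{-2}\int_{D_j}\delta\le Cr_j^\kappa.
\end{equation}

The Dirichlet resolvent $\widetilde G=(-\Delta-\lambda'')^{-1}$ preserves positivity. Define
\[Z=1+\widetilde G\Big[\lambda''+1+\|f\|_\infty+\sum_jr_j^{-1/2}\chi_{D_j}\Big],\qquad\Gamma_k=\widetilde G[r_k^{-2}\chi_{D_k}].\]
The constants in the following three estimates do not depend on the radii.
\begin{itemize}
\item The sum in $Z$ is bounded in $L^{3N/2}(\Omega)$, so $Z+|\nabla Z|\le C_1$.
\item Comparison with the Green operator of $B_{2r_k}(x_k)$ gives $\Gamma_k\ge c_2>0$ in $\overline{D_k}$.
\item Since $\widetilde G[1]\le C\delta$, \eqref{sites} gives $\|\Gamma_k\|_1\le Cr_k^\kappa$. By local estimates up to the boundary for $-\Delta\Gamma_k=\lambda''\Gamma_k$, for each $d>0$ there is $E(d)$ such that $\Gamma_k+|\nabla\Gamma_k|\le E(d)r_k^\kappa$ at distance at least $d$ from $D_k$.
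\end{itemize}

Let $C^\circ$ and $C_*$ be the constants of Lemma \ref{flat} and Proposition \ref{local} for $\mu_0=\mu_1=1$ and $\lambda_0=\lambda'$. Fix $\Theta>C_*$ with $2^{q'}C^\circ\Theta^{-\gamma}<1$, and put
\[C_3=2\Theta/c_2,\qquad M_k=\Theta r_k^{-\kappa},\qquad s_k=C_3r_k^{-\kappa}.\]
Now choose each $r_j$ so small that
\begin{equation}\label{choice}
\big(C_1+C_3E(d_j)\big)^q\le r_j^{-1/2},\qquad M_j\ge\|f\|_\infty+2C_1+2C_3E(d_j/2).
\end{equation}

Let $0\le\lambda\le\lambda''$ and $W_{k,s}=Z+s\Gamma_k$, $0\le s\le s_k$. Since $W_{k,s}\ge1$, \eqref{choice} gives $H(W_{k,s})\le r_j^{-1/2}$ in $D_j$ for $j\ne k$. It also gives $H(Z)\le r_j^{-1/2}$ in every $D_j$. Hence
\[\cF_\lambda(Z)\ge1\ \text{ in }\Omega,\qquad\cF_\lambda(W_{k,s})\ge1\ \text{ in }\Omega\setminus D_k.\]
By Lemma \ref{strict}, $d(\lambda,0,\cO_Z)=1$. In particular $(P_0)$ is solvable. Lemma \ref{comp}, applied in small balls, shows that every solution $u$ of $(P_{\lambda,t\chi_{D_k}})$, $t\ge0$, satisfies
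\begin{equation}\label{touch}
u\le W_{k,s}\ \text{ in }\Omega\quad\Longrightarrow\quad u<W_{k,s}\ \text{ in }\overline\Omega\setminus\overline{D_k}.
\end{equation}

\smallskip\noindent{\bf Step 2: a set of degree zero.}
Fix $\lambda\in[\lambda',\lambda'']$ and let
\[\cO^k=\big\{u\in C_0:-1<u<\min\{M_k,W_{k,s_k}\}\text{ in }\overline\Omega\big\}\supset\cO_Z.\]
Suppose that $u\in\partial\cO^k$ solves $(P_{\lambda,t\chi_{D_k}})$ for some $t\in[0,M_k]$. In $\overline{D_k}$ we have $W_{k,s_k}>2M_k$. Together with \eqref{touch}, this gives $u<W_{k,s_k}$ in $\overline\Omega$. Therefore $\|u\|_\infty=M_k$.

By \eqref{choice}, $u\le M_k/2$ outside $B_{d_k}(x_k)$. In $\{x\in\Omega:r_k<|x-x_k|<d_k\}$ we have $\mu=0$, and so $-\Delta u\le(\lambda_1+1)M_k$. The maximum principle gives, in that set,
\[u\le M_k\left[\frac34+\frac14\Big(\frac{r_k}{|x-x_k|}\Big)^{N-2}-\frac{\lambda_1+1}{2N}\big(|x-x_k|^2-r_k^2\big)\right]<M_k,\]
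because the bracket equals $1$ on $\partial D_k$ and is at least $\frac12$ throughout. So the maximum of $u$ is attained in $\overline{D_k}$. Proposition \ref{local}, with $g=\lambda u+t\chi_{D_k}$, yields $\Theta\le C_*$, a contradiction.

For $t=M_k$ there is no solution in $\overline{\cO^k}$. Indeed, Lemma \ref{flat} with $M=M_k$ in $B_{r_k/2}(x_k)$ would give $1\le2^{q'}C^\circ\Theta^{-\gamma}$. We conclude that $d(\lambda,0,\cO^k)=0$. Hence \eqref{P} has a solution $u_k\in\cO^k\setminus\cO_Z$.

\smallskip\noindent{\bf Step 3: $\|u_k\|_\infty\to\infty$.}
Suppose that $\|u_k\|_\infty\le m$ along a subsequence, and put $s'=m/c_2$. For large $k$ we have $s'\le s_k$, and $u_k<W_{k,s}$ in $\overline{D_k}$ for all $s\in[s',s_k]$. The set of those $s\in[s',s_k]$ for which $u_k<W_{k,s}$ in $\overline\Omega$ is open and contains $s_k$. It is closed by \eqref{touch}. Thus $u_k<Z+s'\Gamma_k$.

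By Lemma \ref{compact}, a subsequence of $u_k$ converges uniformly to a solution $u$ of \eqref{P}. Since $\|\Gamma_k\|_1\to0$, we have $u\le Z$, and so $u\in\cO_Z$ by Lemma \ref{strict}. As $\cO_Z$ is open, this contradicts $u_k\notin\cO_Z$.
\end{proof}

\section{Multiplicity without a priori estimates}\label{s5}

\subsection{Blow-up levels}

\begin{definition}
A number $K>0$ is a \emph{blow-up level} if there are solutions $u_n$ of $(P_{0,g_n})$ such that
\[M_n=\|u_n\|_\infty\to\infty,\qquad KM_n^{-\gamma}u_n\le g_n\le KM_n^{1-\gamma}.\]
\end{definition}

\begin{proposition}\label{countable}
There are at most countably many blow-up levels.
\end{proposition}

\begin{proof}
We attach a probability density on $\Omega$ to each level, and show that the densities of different levels have essentially disjoint supports. We pass to subsequences without comment.

\smallskip\noindent{\bf Step 1: the profile.}
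Let $K$ be a blow-up level. Put
\[\eps_n=M_n^{-\gamma}\le\tfrac14,\qquad v_n=u_n/M_n,\qquad U_n=v_n/\eps_n,\qquad f_n=M_n^{\gamma-1}f\le f.\]
Since $(1-\gamma)(q-1)=\alpha$,
\begin{equation}\label{Un}
f_n+Kv_n\le-\Delta U_n-\mu v_n^{-\alpha}|\nabla U_n|^q\le f_n+K.
\end{equation}
We have $f_n\to f_\infty$ in $L^p(\Omega)$, where $f_\infty=f$ if $\alpha=0$ and $f_\infty=0$ otherwise. This limit does not depend on $K$.

The $v_n$ are superharmonic with values in $(0,1]$, so they are bounded in $H^1_\loc(\Omega)$. Thus $v_n\to V$ weakly in $H^1_\loc(\Omega)$ and strongly in $L^p(\Omega)$, where $V$ is superharmonic and $0\le V\le1$. Moreover $\eps_n^{1-q}\mu|\nabla v_n|^q\le-\Delta v_n$, and the right hand side is bounded in $L^1_\loc(\Omega)$. By lower semicontinuity,
\begin{equation}\label{profile}
\nabla V=0\quad\text{a.e. in }\{\mu>0\}.
\end{equation}

\smallskip\noindent{\bf Step 2: the adjoint equation.}
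Define
\[b_n=q\mu v_n^{-\alpha}|\nabla U_n|^{q-2}\nabla U_n,\qquad L_n=(q-1)\mu v_n^{-\alpha q'}|\nabla U_n|^q,\]
with $b_n=0$ where $\nabla U_n=0$. Young's inequality and $q'\ge2$ give
\begin{equation}\label{young}
b_n\cdot\xi\le\mu|\xi|^q+L_n\quad(\xi\in\re^N),\qquad|b_n|^2\le1+CL_n.
\end{equation}
Let $\omega_n=\{v_n>1-\sqrt{\eps_n}\}\subset\subset\Omega$. By \eqref{Un}, in $\omega_n$ we have
\begin{equation}\label{lin}
-\Delta U_n-b_n\cdot\nabla U_n\le f_n+K-v_n^{1-\gamma}L_n\le f_n+K-(1-\sqrt{\eps_n})L_n.
\end{equation}

Since $|b_n|\in L^{2p}(\omega_n)$ and $2p>N$, the operator $-\Delta-b_n\cdot\nabla$ is an isomorphism from $H_0^1(\omega_n)$ onto its dual, and it satisfies the maximum principle. The adjoint equation therefore has a unique solution for each bounded nonnegative datum, and this solution is nonnegative and bounded (see \cite{Tr}). Let $\rho_n\in H_0^1(\omega_n)$ solve
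\[-\Delta\rho_n+\operatorname{div}(\rho_nb_n)=\sigma_n\quad\text{in }\omega_n,\]
where $\sigma_n$ is the positive multiple of $\chi_{\{v_n>1-\sqrt{\eps_n}/2\}}$ for which $\int\rho_n=1$. Extend $\rho_n$ by zero and put $\ell_n=\int\sigma_n$.

The function $U_n-(1-\sqrt{\eps_n})/\eps_n$ belongs to $H_0^1(\omega_n)$, and it is at least $1/(2\sqrt{\eps_n})$ where $\sigma_n\neq0$. Using it as a test function, we get from \eqref{lin}
\begin{equation}\label{cost}
\frac{\ell_n}{2\sqrt{\eps_n}}+(1-\sqrt{\eps_n})\int\rho_nL_n\le K+\int\rho_nf_n.
\end{equation}
Next we claim that
\begin{equation}\label{sub}
\int(\nabla\rho_n-\rho_nb_n)\cdot\nabla h\le\ell_n\|h\|_\infty\qquad\text{for all }0\le h\in H^1_\loc(\Omega)\cap L^\infty(\Omega).
\end{equation}
To see this, test with $h\min\{\rho_n/s,1\}$ and let $s\to0$. The term in which the derivative falls on the second factor is
\[\frac1s\int_{\{\rho_n<s\}}h\big(|\nabla\rho_n|^2-\rho_nb_n\cdot\nabla\rho_n\big)\ge-\int_{\{0<\rho_n<s\}}h|b_n||\nabla\rho_n|,\]
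and the last integral tends to zero. This proves \eqref{sub}.

Let $h\in H^1_\loc(\Omega)$ be superharmonic with $0\le h\le1$. Apply \eqref{sub} to $2h-h^2/2$. Since $(1-h)\rho_n\ge0$,
\[\int(2-h)\nabla\rho_n\cdot\nabla h=\int\nabla\big((2-h)\rho_n\big)\cdot\nabla h+\int\rho_n|\nabla h|^2\ge\int\nabla\rho_n\cdot\nabla h+\int\rho_n|\nabla h|^2.\]
Hence
\begin{equation}\label{key}
\int\nabla\rho_n\cdot\nabla h+\int\rho_n|\nabla h|^2\le2\ell_n+2\int\rho_n|b_n\cdot\nabla h|,
\end{equation}
and both terms on the left are nonnegative. By \eqref{young} and Young's inequality, both are at most $CJ_n$, where $J_n=1+\ell_n+\int\rho_nL_n$. Taking $h=G\phi/\|G\phi\|_\infty$ we find
\begin{equation}\label{dual}
\int\rho_n\phi\le CJ_n\|\phi\|_p\qquad\text{for all }0\le\phi\in L^p(\Omega).
\end{equation}

From \eqref{cost} and \eqref{dual}, for every $k>0$,
\[J_n\le1+2K+2k+CJ_n\|(f-k)^+\|_p.\]
Choosing $k$ large, we see that $J_n$ is bounded. By \eqref{dual}, $\rho_n\rightharpoonup\rho$ weakly in $L^{p'}(\Omega)$, with $\rho\ge0$ and $\int\rho=1$. Since $\int\rho_n(1-v_n)\le\sqrt{\eps_n}$, and by \eqref{cost}, we conclude that
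\begin{equation}\label{limit}
V=1\ \text{ a.e. in }\{\rho>0\},\qquad\ell_n\to0,\qquad\limsup_n\int\rho_nL_n\le K+\int\rho f_\infty.
\end{equation}

\smallskip\noindent{\bf Step 3: separation of two levels.}
Let $\widetilde K>K$ be another blow-up level, and mark the objects attached to it with a tilde. Since $b_n=0$ where $\mu=0$, \eqref{profile} gives $b_n\cdot\nabla\widetilde V=0$ a.e. Thus \eqref{key} yields
\begin{equation}\label{vanish}
\int\nabla\rho_n\cdot\nabla\widetilde V\to0,\qquad\int\rho_n|\nabla\widetilde V|^2\to0.
\end{equation}

Fix an index $j$, and let $U$ be either $U_j$ or $\widetilde U_j$. This function is bounded and superharmonic, so $\int\rho_n|\nabla U|^2$ is bounded in $n$ by Step 2. Let $0\le\zeta\in C^2([0,1])$. With $\zeta$ and its derivatives evaluated at $\widetilde V$,
\[\nabla\rho_n\cdot\nabla(\zeta U)=\nabla(\rho_n\zeta)\cdot\nabla U+\nabla(\rho_nU\zeta')\cdot\nabla\widetilde V-2\rho_n\zeta'\,\nabla U\cdot\nabla\widetilde V-\rho_nU\zeta''|\nabla\widetilde V|^2.\]
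The integrals of the last two terms tend to zero by \eqref{vanish}. So does the integral of the second term, because $\widetilde V$ is superharmonic and therefore
\[\left|\int\nabla(\rho_nU\zeta')\cdot\nabla\widetilde V\right|\le\|U\zeta'\|_\infty\int\nabla\rho_n\cdot\nabla\widetilde V.\]
Also $b_n\cdot\nabla(\zeta U)=\zeta\,b_n\cdot\nabla U$. Hence \eqref{sub}, with $h=\zeta(\widetilde V)U$, gives
\begin{equation}\label{piece}
\limsup_n\int\rho_n\zeta(\widetilde V)\,(-\Delta U-b_n\cdot\nabla U)\le0.
\end{equation}
On the other hand, by \eqref{Un}, \eqref{young} and $v_j,\widetilde v_j\le1$,
\[-\Delta U_j-b_n\cdot\nabla U_j\ge f_j+Kv_j-L_n,\qquad-\Delta\widetilde U_j-b_n\cdot\nabla\widetilde U_j\ge\widetilde f_j+\widetilde K\widetilde v_j-L_n.\]

Choose $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $[0,K/\widetilde K]$ and $\zeta(1)=1$. Apply \eqref{piece} to the pairs $(\zeta,\widetilde U_j)$ and $(1-\zeta,U_j)$, and add. Letting first $n\to\infty$ and then $j\to\infty$, we obtain from \eqref{limit}
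\[\int\rho\,\Big[\zeta(\widetilde V)\widetilde K\widetilde V+\big(1-\zeta(\widetilde V)\big)KV+f_\infty\Big]\le K+\int\rho f_\infty.\]
Since $V=1$ a.e. in $\{\rho>0\}$, this reads
\[\int\rho\,\zeta(\widetilde V)\big(\widetilde K\widetilde V-K\big)\le0.\]
The integrand is nonnegative, and it is positive where $\rho>0$ and $\widetilde V=1$. But $\widetilde V=1$ a.e. in $\{\widetilde\rho>0\}$. Therefore $\rho\widetilde\rho=0$ a.e.

The sets $\{\rho>0\}$ attached to the different levels thus have positive measure and are pairwise disjoint up to null sets. There can be only countably many of them.
\end{proof}

\subsection{The second solution}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mu\ge\mu_0$ in $B_{2r}(y)\subset\Omega$. By Proposition \ref{countable} we can fix $K>C^\circ r^{-q'}$ which is not a blow-up level. For $\lambda>0$ put $M=(K/\lambda)^{1/\gamma}$, and consider the problems $(P_{(1-s)\lambda,\,s\lambda M})$ for $0\le s\le1$.

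A solution of one of them on $\partial\cB_M$ solves $(P_{0,g})$ with $\lambda u\le g\le\lambda M$, where $\lambda=KM^{-\gamma}$. By the choice of $K$, there is no such solution when $\lambda$ is small. For $s=1$ there is no solution in $\overline{\cB_M}$ at all, since Lemma \ref{flat} would give $KM^{-\gamma}\le C^\circ M^{-\gamma}r^{-q'}$. Hence $d(\lambda,0,\cB_M)=0$ for all small $\lambda>0$.

By Lemma \ref{zero}, for small $\lambda>0$ there are solutions $u_\lambda\in\cB_{R_0}$ and $\hat u_\lambda\in\cB_M\setminus\cB_{R_0}$. The same lemma shows that $u_\lambda\to u_0$ and that $\hat M:=\|\hat u_\lambda\|_\infty\to\infty$ as $\lambda\to0$. We have $\lambda\hat M^\gamma<K$, and it remains to bound $\lambda\hat M^\gamma$ from below.

Suppose that $\alpha>0$, so that $\gamma<1$. Use \eqref{exp} with $\hat M$ in place of $M$, with $t=\lambda$, and with $a=\eta\hat M^{-\gamma}$ for some $\eta>0$. Then $\Lambda=2\mu_1\eta^{q-2}\hat M^\gamma$. The maximum principle and the boundedness of $G$ give
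\begin{equation}\label{lower}
1-e^{-\Lambda/2}\le C\eta^{q-2}\big(\eta^q+\hat M^{\gamma-1}+\lambda\hat M^\gamma\big).
\end{equation}
Fix $\eta$ with $C\eta^{2q-2}\le\frac14$. For large $\hat M$ it follows that $\lambda\hat M^\gamma\ge c>0$.

Suppose that $\alpha=0$, so that $\gamma=1$. Since $\cF_0(u_\lambda)>0$, Lemma \ref{strict} gives a fixed $w\in X$ and $\eta>0$ with $\cF_0(w)\ge\eta$. If $\lambda\hat M\le\eta$, then $\hat u_\lambda\le w$ by Lemma \ref{comp}, which is impossible for large $\hat M$. So $\lambda\hat M>\eta$ for small $\lambda$.
\end{proof}

\begin{remark}\label{rem}
If \eqref{P} has a solution $u$ for some $\lambda>0$, then $\cF_0(u)>0$, and $(P_0)$ is solvable by Lemma \ref{strict}. If $\alpha>0$, then $(P_0)$ is always solvable (compare \cite[Proposition 3.3]{LM}). Indeed, \eqref{lower} without its last term holds for all solutions with $\lambda\in[-1,0]$ and bounds them. So the degree in a large ball is $1$ at $\lambda=0$.
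\end{remark}

\section{Appendix: Regularity and the fixed point operator}

The results of this section are of a standard kind; see \cite{ACJT2,CLLM,LM} for versions under slightly different hypotheses. For $m\ge1$, let $\mathcal S_m$ be the set of $u\in H_0^1(\Omega)$ such that $0<u\le m$ a.e., $H(u)\in L^1_\loc(\Omega)$, and
\[f-mu\le-\Delta u\le H(u)+f+m\]
in the sense of distributions. Any family of solutions of $(P_{\lambda,g})$ with $\lambda$, $\|g\|_\infty$ and $\|u\|_\infty$ bounded lies in some $\mathcal S_m$.

\begin{lemma}\label{compact}
We have $\mathcal S_m\subset X\cap C_0$. Every sequence in $\mathcal S_m$ has a subsequence $u_n$ which converges to some $u\in X$ uniformly in $\overline\Omega$, weakly in $H_0^1(\Omega)$ and strongly in $H^1_\loc(\Omega)$. In particular $H(u_n)\to H(u)$ in $L^1_\loc(\Omega)$.
\end{lemma}

\begin{proof}
By the maximum principle, $u\ge(m-\Delta)^{-1}f$, which is continuous and positive in $\Omega$. Hence $|\Delta u|\le C_\omega(1+|\nabla u|^2)+f$ in each $\omega\subset\subset\Omega$.

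Bounded $H^1$ solutions of such an inequality, with $f\in L^p$ and $p>N/2$, satisfy interior estimates in $C^{0,\eta}$ for some $\eta\in(0,1)$ \cite[Chapter 4]{LU}, and in $W^{1,s}$ for some $s>2$ by the reverse H\"older inequality. If $s\le2p$, a bound in $W^{1,s}_\loc$ gives one in $W^{2,s/2}_\loc$. Miranda's interpolation with $C^{0,\eta}$ then gives a bound in $W^{1,t}_\loc$ for all $t<s(2-\eta)/(2-2\eta)$. This is the bootstrap used in \cite{ACJT2}. After finitely many steps, $\mathcal S_m$ is bounded in $W^{2,p}_\loc(\Omega)$.

For the boundary behavior, put $\theta=2\alpha/q<1$. Then $H(u)\le\mu_1(u^{-\theta}|\nabla u|^2+1)$. Let
\[\Psi(s)=\int_0^s\exp\Big(\frac{\mu_1t^{1-\theta}}{1-\theta}\Big)dt.\]
Then $\Psi(u)\in H_0^1(\Omega)$ and $-\Delta\Psi(u)\le\Psi'(m)(\mu_1+m+f)$. Since $\Psi'\ge1$, this bounds $u$ in $H_0^1(\Omega)$ and gives $u\le CG[1+f]\in C_0$. The conclusion follows from the Arzel\`a--Ascoli and Rellich theorems.
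\end{proof}

\begin{proposition}\label{operator}
For every $0\le g\in L^\infty(\Omega)$, problem $(P_{-1,g})$ has a unique solution $T(g)$. The map $T$ is continuous from the nonnegative cone of $L^\infty(\Omega)$ to $C_0$, and it maps bounded sets to relatively compact sets.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{comp}. Let $g\le m$. Choose $k\ge1$ so large that $h=(f+m+\mu_1-k)^+$ satisfies $\mu_1\|Gh\|_\infty<1$. By the contraction principle, the equation $y=1+\mu_1G[hy]$ has a continuous solution $y\ge1$. The function $w=k+\mu_1^{-1}\log y$ belongs to $X$, and
\[-\Delta w+w\ge\mu_1|\nabla w|^2+h+k\ge H(w)+f+m.\]

By Schauder's theorem there are $u_n\in W^{2,p}(\Omega)\cap H_0^1(\Omega)$ with
\[-\Delta u_n+u_n=\mu\,\frac{\min\{|\nabla u_n|^q,n\}}{(|u_n|+1/n)^\alpha}+f+g.\]
They are positive, and $u_n\le w$ by Lemma \ref{comp}. So they lie in a set $\mathcal S_{m'}$, with $m'$ depending on $g$ only through $m$. By Lemma \ref{compact}, a subsequence converges to a solution $T(g)\in\mathcal S_{m'}$. The same lemma gives the compactness of $T$, and continuity follows from compactness and uniqueness.
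\end{proof}

\end{document}
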